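\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Li}{{\mathcal L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[Partial Fr\'echet differentiability in arbitrary Banach spaces]{Partial and total Fr\'echet differentiability in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

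\begin{abstract}
For a mapping $f$ from a finite product of Banach spaces to a Banach space, consider the points where all partial Fr\'echet derivatives exist and the Fr\'echet derivative does not. We prove that they form a first category set if $f$ is separately continuous, and a $\sigma$-upper porous set if $f$ is Lipschitz. Nothing is assumed about the spaces, which answers a question of Zaj\'\i\v{c}ek. We also treat real functions on a space whose decomposition may vary with the point. Then the category result holds in Asplund spaces and the porosity result in superreflexive spaces, which disproves a conjecture of Zaj\'\i\v{c}ek. Both results fail in $\ell_1$ and in $C[0,1]$, and the second one fails in a separable reflexive space.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_n,Y$ be Banach spaces and let $f$ map an open set $G\subset X_1\times\dots\times X_n$ to $Y$. We ask how large the set
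$$A_f:=\{x\in G:\ f_1'(x),\dots,f_n'(x)\text{ exist and }f'(x)\text{ does not}\}$$
can be, all derivatives being taken in the Fr\'echet sense.

For real functions on $\R^n$ the answer has long been known. If $f$ is continuous, then $A_f$ is of the first category, by Gorlenko \cite{G} for $n=2$ and by Lau and Weil \cite{LW} in general. Saint-Raymond \cite{Sa} obtained the same conclusion without continuity when the partial derivatives exist everywhere. If $f$ is Lipschitz, then $A_f$ is $\sigma$-porous, by Bessis and Clarke \cite{BC}. (Porosity always means upper porosity here.)

The strongest infinite-dimensional result we know of is due to Zaj\'\i\v{c}ek \cite[Theorem 6.7]{Za}.
\smallskip

{\bf Theorem Z.}\ \ Assume that $\Li(\tilde X_i,\tilde Y)$ is separable for all separable subspaces $\tilde X_i\subset X_i$, $i<n$, and $\tilde Y\subset Y$. Then $A_f$ is of the first category for continuous $f$, and $\sigma$-porous for Lipschitz $f$.
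\smallskip

For $Y=\R$ the assumption says that $X_1,\dots,X_{n-1}$ are Asplund spaces. It excludes real functions on $\ell_1\times\ell_1$, and also mappings from $\ell_2\times\ell_2$ to $\ell_2$. Whether it is needed was left open in \cite[Introduction and Remark 6.9]{Za}, where a counterexample was expected. Our main result removes the assumption and also weakens continuity.
\smallskip

{\bf Theorem A.}\ \ Let $X_1,\dots,X_n,Y$ be arbitrary Banach spaces.
\begin{enumerate}
\item[(i)] For every $f:G\to Y$, the points of $A_f$ at which $f$ is Lipschitz form a $\sigma$-porous set.
\item[(ii)] If $f$ is separately continuous, or merely quasi-continuous, then $A_f$ is of the first category.
\end{enumerate}
\smallskip

Part (ii) contains Saint-Raymond's theorem and extends it to all Banach spaces (Corollary \ref{everywhere}). We prove (i) in Section \ref{lip} and deduce (ii) from it in Section \ref{cont}. In \cite{Za} the continuous case rests on a theorem about strict differentiability along a subspace. That theorem is false in general spaces (Remark \ref{strict}).

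Our proofs allow one of the factors to depend on the point, as do \cite[Propositions 4.8 and 5.3]{Za} under a separability assumption. The situation changes when two factors depend on the point. For a mapping $f$ on a Banach space $X$, let $E_f$ consist of the points $x$ where $f'(x)$ does not exist, although $f$ is Fr\'echet differentiable at $x$ along both summands of some decomposition $X=V^x\oplus W^x$. Statement $(S)$ of \cite[Section 5]{Za} has two parts:
\begin{enumerate}
\item[$(S_C)$] $E_f$ is of the first category for every continuous $f:X\to Y$;
\item[$(S_L)$] $E_f$ is $\sigma$-porous for every Lipschitz $f:X\to Y$.
\end{enumerate}
It is noted there that both hold if $\dim X<\infty$ and $Y=\R$, and it is conjectured that both fail whenever $\dim X=\infty$. In fact the answer depends on the geometry of $X$.
\smallskip

{\bf Theorem B.}\ \ Let $Y=\R$.
\begin{enumerate}
\item[(i)] $(S_C)$ holds in every Asplund space, and $(S_L)$ holds in every superreflexive space.
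\item[(ii)] Both $(S_C)$ and $(S_L)$ fail in $\ell_1$ and in $C[0,1]$.
\item[(iii)] $(S_L)$ fails in some separable reflexive space.
\end{enumerate}
\smallskip

Part (i) is proved in Section \ref{moving}, and the examples are constructed in Section \ref{examples}. It follows that $(S_C)$ characterizes Asplund spaces among spaces with an unconditional basis and among separable $C(K)$ spaces (Corollary \ref{char}).

\section{Preliminaries}

All Banach spaces are real, all norms are written $|\cdot|$, and $B(x,r)$ is an open ball. A \emph{subspace} is a closed linear subspace, possibly $\{0\}$. Unless stated otherwise, $X$ and $Y$ are arbitrary Banach spaces, $G\subset X$ is open and $f:G\to Y$ is an arbitrary mapping.

We call $f$ \emph{Lipschitz at $x$} if $|f(x+h)-f(x)|=O(|h|)$ as $h\to0$. It is \emph{differentiable at $x$ along} a subspace $V$ if there is a bounded linear operator $f'_V(x)\in\Li(V,Y)$ such that
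$$f(x+v)-f(x)-f'_V(x)v=o(|v|),\qquad v\to0,\ v\in V.$$
Partial derivatives are derivatives along the factors of a product.

\begin{definition}
Given subspaces $V_1,\dots,V_n$ of $X$, let $A_f(V_1,\dots,V_n)$ be the set of $x\in G$ such that $f'(x)$ does not exist, but $f$ is differentiable at $x$ along each $V_i$ and along some subspace $W=W^x$ with $W+V_1+\dots+V_n=X$.
\end{definition}

The sum need not be direct. On a product we have $A_f=A_f(X_1,\dots,X_n)$.

A set $A\subset X$ is \emph{porous at $x$} if $\limsup_{z\to x}\dist(z,A)/|z-x|>0$. So $A$ fails to be porous at $x$ exactly when
\begin{equation}\label{nonpor}
\dist(z,A)=o(|z-x|),\qquad z\to x.
\end{equation}
A set is \emph{porous} if it is porous at each of its points, and countable unions of such sets are \emph{$\sigma$-porous}. These notions are unchanged by equivalent renorming, and $\sigma$-porous sets are of the first category.

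The mapping $f$ is \emph{quasi-continuous} if, for all $x\in G$ and $\ep>0$, each neighbourhood of $x$ contains a nonempty open set on which $|f-f(x)|\le\ep$. Such a mapping has oscillation less than $\ep$ at the points of a dense open set, so its continuity points are residual in $G$. Moreover,
\begin{equation}\label{qc}
\begin{gathered}
\text{if $D$ is dense in a neighbourhood of $x$, then there are $x_j\in D$}\\
\text{with $x_j\to x$ and $f(x_j)\to f(x)$.}
\end{gathered}
\end{equation}
The next fact is classical, going back to Baire and Kempisty. We recall its proof.

\begin{lemma}\label{sep}
A separately continuous mapping from an open subset of $X_1\times\dots\times X_n$ to $Y$ is quasi-continuous.
\end{lemma}

\begin{proof}
We may work on a product of open balls. Write its points as $(x,y)$ with $y\in X_n$. By induction on $n$, we may assume that every $f(\cdot,y)$ is quasi-continuous. Fix $(a,b)$ and $\ep>0$. Any neighbourhood of $a$ contains a nonempty open set $U$ on which $|f(\cdot,b)-f(a,b)|<\ep$. For each $x\in U$ there is $m\in\N$ such that
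$$|f(x,y)-f(a,b)|\le\ep\quad\text{for all }y\in B(b,1/m).$$
By Baire's theorem, a single $m$ works on a dense subset of a nonempty open set $U'\subset U$. By \eqref{qc}, applied to each $f(\cdot,y)$, the inequality holds on all of $U'\times B(b,1/m)$.
\end{proof}

For a real function $\vf$, the \emph{Fr\'echet subdifferential} $\partial\vf(a)$ is the set of $\xi\in X^*$ such that $\vf(a+h)\ge\vf(a)+\xi h-o(|h|)$ as $h\to 0$. In Section \ref{moving} we use two standard facts, the subdifferential variational principle and the subdifferential criterion for the Lipschitz property.

\begin{proposition}[see {\cite[Theorems 2.28 and 3.52]{Mo}}]\label{sub}
Let $X$ be an Asplund space and $B=B(a,r)\subset X$.
\begin{enumerate}
\item[(i)] If $\vf:\overline B\to\R$ is continuous and $\vf(a)<\inf_{\overline B}\vf+Mr$, then there are $b\in B$ and $\xi\in\partial\vf(b)$ with $|\xi|<M$.
\item[(ii)] If $\vf:B\to\R$ is continuous and $|\xi|\le M$ whenever $b\in B$ and $\xi\in\partial\vf(b)$, then $\vf$ is $M$-Lipschitz on $B$.
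\end{enumerate}
\end{proposition}

By (i), a continuous function on an open subset of an Asplund space has nonempty subdifferential on a dense set.

\section{Lipschitz case}\label{lip}

Property \eqref{reg} below is a uniform version of the regularity of Lindenstrauss and Preiss \cite[Section 3]{LP}. The proof follows the outline of \cite[Lemma 5.1]{Za}. There, derivatives at two points are compared through a countable dense subset of $\Li(V,Y)$. We compare them instead by testing both on an increment much longer than the distance between the points. For full derivatives such a comparison is known; see \cite[Lemma 1.2]{KZ}.

\begin{lemma}\label{key}
For each subspace $V$ of $X$ there is a $\sigma$-porous set $A\subset G$ with the following property. If $x\in G\setminus A$, $f$ is Lipschitz at $x$ and $f'_V(x)$ exists, then
\begin{equation}\label{reg}
f(x+u+v)-f(x+u)-f'_V(x)v=o(|u|+|v|)
\end{equation}
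as $(u,v)\to(0,0)$ in $X\times V$.
\end{lemma}

\begin{proof}
Write $T_x:=f'_V(x)$. Let $A$ be the set of points $x$ at which $f$ is Lipschitz, $T_x$ exists and \eqref{reg} fails. For positive rationals $l,\ep,\delta$, let $A^*=A^*(l,\ep,\delta)$ consist of those $x\in A$ for which $B(x,\delta)\subset G$ and
\begin{gather}
|f(y)-f(x)|\le l|y-x|\quad\text{for }y\in B(x,\delta),\label{k1}\\
|f(x+v)-f(x)-T_xv|\le\ep|v|\quad\text{for }v\in V,\ |v|<\delta,\label{k2}\\
\limsup_{(u,v)\to(0,0)}\frac{|f(x+u+v)-f(x+u)-T_xv|}{|u|+|v|}>4\ep.\label{k3}
\end{gather}
These countably many sets cover $A$. We show that each of them is porous.

Assume that $A^*$ is not porous at some $x\in A^*$. By \eqref{k3} there are $(u_j,v_j)\in X\times V$ with $0<r_j:=|u_j|+|v_j|\to0$ and
\begin{equation}\label{k4}
D_j:=|f(x+u_j+v_j)-f(x+u_j)-T_xv_j|>4\ep r_j.
\end{equation}
If $z_j$ and $z_j'$ are at distance $O(r_j)$ from $x$, then
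\begin{equation}\label{k5}
|f(z_j)-f(z_j')|\le l|z_j-z_j'|+o(r_j).
\end{equation}
Indeed, \eqref{nonpor} gives $a_j\in A^*$ with $|a_j-z_j|=o(r_j)$, and for large $j$ we can apply \eqref{k1} at $a_j$ to both $z_j$ and $z_j'$.

By \eqref{nonpor} we can also choose $y_j\in A^*$ with $|y_j-(x+u_j)|=o(r_j)$. Then $|y_j-x|\le r_j+o(r_j)$. Fix $N>2l/\ep$. For large $j$, inequality \eqref{k2} applies to the increment $Nv_j$ both at $x$ and at $y_j$. Together with \eqref{k5} it gives
\begin{align*}
N|T_{y_j}v_j-T_xv_j|&\le|f(y_j+Nv_j)-f(x+Nv_j)|+|f(y_j)-f(x)|+2\ep Nr_j\\
&\le 2lr_j+2\ep Nr_j+o(r_j).
\end{align*}
Using \eqref{k5} twice more, and then \eqref{k2} at $y_j$, we obtain
\begin{align*}
D_j&\le|f(y_j+v_j)-f(y_j)-T_{y_j}v_j|+|T_{y_j}v_j-T_xv_j|+o(r_j)\\
&\le(3\ep+2l/N)r_j+o(r_j).
\end{align*}
Since $2l/N<\ep$, this contradicts \eqref{k4}.
\end{proof}

The following theorem contains Theorem A(i).

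\begin{theorem}\label{mainlip}
For any subspaces $V_1,\dots,V_n$ of $X$, the points of $A_f(V_1,\dots,V_n)$ at which $f$ is Lipschitz form a $\sigma$-porous set.
\end{theorem}

\begin{proof}
Suppose that such a point $x$ lies in none of the $n$ sets given by Lemma \ref{key} for $V_1,\dots,V_n$. Put $W:=W^x$. For $z=(w,v_1,\dots,v_n)$ in $W\times V_1\times\dots\times V_n$, set
$$\pi z:=w+\sum_i v_i,\qquad Lz:=f'_W(x)w+\sum_i f'_{V_i}(x)v_i.$$
Apply \eqref{reg} with $v=v_i$ and $u=w+v_1+\dots+v_{i-1}$, sum over $i$, and use differentiability along $W$. This gives
$$f(x+\pi z)-f(x)-Lz=o(|z|),\qquad z\to0.$$
If $\pi z=0$, then replacing $z$ by $tz$ and letting $t\to0$ shows that $Lz=0$. Hence $L=T\pi$ for a linear mapping $T:X\to Y$. By the open mapping theorem there is $K$ such that each $h\in X$ equals $\pi z$ for some $z$ with $|z|\le K|h|$. So $T$ is bounded and $f'(x)=T$, a contradiction.
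\end{proof}

As a by-product, the range space in \cite[Corollary 5.7]{Za} need not be separable.

\begin{corollary}
Let $X$ be separable. Outside a $\sigma$-porous set, $f$ is Fr\'echet differentiable at every point at which it is Lipschitz, G\^ateaux differentiable, and differentiable along some subspace of finite codimension.
\end{corollary}

\begin{proof}
Let $D\subset X$ be countable and dense. A subspace of finite codimension spans $X$ together with finitely many vectors of $D$. Apply Theorem \ref{mainlip} to each of the countably many finite families of lines $\R v$, $v\in D$.
\end{proof}

\section{Case of quasi-continuous mappings}\label{cont}

We reduce this case to the previous one by a Baire category argument.

\begin{lemma}\label{loclip}
Let $f$ be quasi-continuous and let $V_1,\dots,V_n$ be subspaces of $X$. Then every point of $A_f(V_1,\dots,V_n)$ outside a first category set has a neighbourhood on which $f$ is Lipschitz.
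\end{lemma}

\begin{proof}
For $m\in\N$, let $H_m$ be the set of points $x$ with $B(x,1/m)\subset G$ for which there is a subspace $W$ such that
\begin{enumerate}
\item[(a)] $|f(x+v)-f(x)|\le m|v|$ if $v\in W\cup V_1\cup\dots\cup V_n$ and $|v|<1/m$;
\item[(b)] each $h\in X$ can be written as $w+\sum_i v_i$ with $w\in W$, $v_i\in V_i$ and $|w|+\sum_i|v_i|\le m|h|$.
\end{enumerate}
By the open mapping theorem, the sets $H_m$ cover $A_f(V_1,\dots,V_n)$. The sets $H_m\setminus\operatorname{int}\overline{H_m}$ are nowhere dense. So it suffices to consider a ball $U=B(a,r)\subset G\cap\overline{H_m}$ with $r<1/m$, and to prove that $f$ is Lipschitz on $U':=B(a,r/(3m))$.

Let $C$ be the set of continuity points of $f$ in $U$. It is residual in $U$. Approximating $z$ by points of $H_m$, we get from (a) that
\begin{equation}\label{onC}
|f(z+v)-f(z)|\le m|v|\quad\text{if }z,z+v\in C,\ v\in V_i,\ |v|<1/m.
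\end{equation}

Let $x\in H_m\cap U'$ and $q\in C\cap U'$. Decompose $q-x=w+\sum_i v_i$ as in (b), so that $|w|+\sum_i|v_i|<2r/3$. The points $z_i:=x+w+v_1+\dots+v_i$, $0\le i\le n$, lie in $U$, and $z_n=q$. The set of $h$ such that all $z_i+h$ belong to $C$ is residual in a neighbourhood of $0$. By \eqref{qc} it contains a sequence $h_j\to0$ with $f(z_0+h_j)\to f(z_0)$. By \eqref{onC},
$$|f(q+h_j)-f(z_0+h_j)|\le m\sum_i|v_i|.$$
Since $f$ is continuous at $q$, we may pass to the limit. Adding (a) for $v=w$, we obtain $|f(q)-f(x)|\le m^2|q-x|$.

Letting $x$ tend to a point of $C\cap U'$ shows that $f$ is $m^2$-Lipschitz on $C\cap U'$. By \eqref{qc} it is $m^2$-Lipschitz on $U'$.
\end{proof}

\begin{theorem}\label{maincont}
If $f$ is quasi-continuous, then $A_f(V_1,\dots,V_n)$ is of the first category for any subspaces $V_1,\dots,V_n$ of $X$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{loclip} with Theorem \ref{mainlip}.
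\end{proof}

In view of Lemma \ref{sep}, this proves Theorem A(ii). A mapping with partial derivatives everywhere is separately continuous, so we also have the following.

\begin{corollary}\label{everywhere}
Let $G\subset X_1\times\dots\times X_n$ be open. If $f:G\to Y$ has all partial Fr\'echet derivatives at every point, then it is Fr\'echet differentiable on a residual subset of $G$.
\end{corollary}

Some continuity assumption is needed in Theorem \ref{maincont}, as the characteristic function of $\mathbb Q^2$ in $\R^2$ shows.

\begin{remark}\label{strict}
Strict differentiability at $a$ along $V$ means that $f(z+v)-f(z)-f'_V(a)v=o(|v|)$ as $(z,v)\to(a,0)$ in $X\times V$. For continuous $f$ and separable $\Li(V,Y)$, it follows from the existence of $f'_V(a)$ for all $a$ outside a first category set \cite[Theorem 4.1]{Za}. Here separability cannot be dropped, as was suspected in \cite[Remark 4.3]{Za}.

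Indeed, the function $f(x,t):=\sum_k x_k\sin kt$ is continuous on $\ell_1\times\R$ and linear in $x$. So it is everywhere differentiable along $\ell_1$. Strict differentiability along $\ell_1$ at $(x,t)$ would give $\sup_k|\sin ks-\sin kt|\to0$ as $s\to t$. But if $s$, $s+t$ and $s-t$ are not in $\pi\mathbb Z$, then the arithmetic means of the sequence $(\sin ks-\sin kt)^2$ have a limit at least $1/2$. Thus $f$ is nowhere strictly differentiable along $\ell_1$.
\end{remark}

\section{Decompositions depending on the point}\label{moving}

Here we allow any finite number of summands. Let $E_f^*\supset E_f$ be the set of $x\in G$ such that $f'(x)$ does not exist, but $f$ is differentiable at $x$ along all summands of some topological direct sum $X=V_1^x\oplus\dots\oplus V_{n(x)}^x$. The next theorem contains Theorem B(i).

\begin{theorem}\label{pos}
Let $Y$ be finite-dimensional.
\begin{enumerate}
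\item[(i)] If $X$ is an Asplund space and $f$ is continuous, then $E_f^*$ is of the first category.
\item[(ii)] If $X$ is superreflexive, then the points of $E_f^*$ at which $f$ is Lipschitz form a $\sigma$-porous set.
\end{enumerate}
\end{theorem}

Passing to the coordinates of $f$, we may assume that $Y=\R$. For each $x\in E_f^*$ fix a decomposition as above. Put $C_x:=\bigcup_iV_i^x$, and let $T_x\in X^*$ be the functional which equals $f'_{V_i^x}(x)$ on each $V_i^x$. Then $E_f^*=\bigcup_{K\in\N}E^K$, where $E^K$ consists of the $x\in E_f^*$ such that $|T_x|\le K$,
\begin{gather}
\text{each $z\in X$ equals $v_1+\dots+v_K$ with $v_i\in C_x$ and $\textstyle\sum_i|v_i|\le K|z|$,}\label{m1}\\
\limsup_{h\to0}\frac{|f(x+h)-f(x)-T_xh|}{|h|}>\frac1K.\label{m2}
\end{gather}
Also, for all $x\in E_f^*$ and $\ep>0$ there is a rational $\delta>0$ such that $B(x,\delta)\subset G$ and
\begin{equation}\label{m3}
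|f(x+v)-f(x)-T_xv|\le\ep|v|\quad\text{for }v\in C_x,\ |v|<\delta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{pos}(i)]
Fix $K$ and $\delta$, put $\ep:=1/(9K^2)$, and let $A$ be the set of $x\in E^K$ satisfying \eqref{m3}. It suffices to show that $A$ is nowhere dense. Assume that $A$ is dense in an open ball $U\subset G$.

We claim that if $a\in U$ and $\xi\in\partial f(a)$, then
\begin{equation}\label{m4}
|T_x-\xi|\le3K\ep\quad\text{for all $x\in A$ in some neighbourhood of $a$.}
\end{equation}
Choose $0<t<\delta$ such that $f(a+h)\ge f(a)+\xi h-\ep|h|/2$ for $|h|\le2t$. Let $x\in A$ be so close to $a$ that $|x-a|\le t$ and $|f(a)-f(x)+\xi(x-a)|\le\ep t$. For $v\in C_x$ with $|v|=t$ we get
$$T_xv+\ep t\ge f(x+v)-f(x)\ge\xi v-2\ep t.$$
As $C_x$ is a union of subspaces, $|(T_x-\xi)v|\le3\ep|v|$ for all $v\in C_x$. Now \eqref{m1} gives \eqref{m4}.

By Proposition \ref{sub}(i) there are $a\in U$ and $\xi\in\partial f(a)$. Let $B\subset U$ be an open ball about $a$ on which \eqref{m4} holds. Suppose that $b\in B$ and $\zeta\in\partial f(b)$. Since $A$ is dense in $U$, the claim applied at $b$ gives $|\zeta-\xi|\le6K\ep$. By Proposition \ref{sub}(ii), $f-\xi$ is $6K\ep$-Lipschitz on $B$. So for $x\in A\cap B$ the upper limit in \eqref{m2} is at most $9K\ep=1/K$, a contradiction.
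\end{proof}

For part (ii) we need a rigidity property of the eikonal equation. Results of this kind are known (see \cite{LT} and the references there); we prove the version we use.

\begin{lemma}\label{eik}
Let $Z$ be a uniformly convex and uniformly smooth Banach space and let $g:Z\to\R$ be Lipschitz with $g(0)=0$. Assume that there is $M\ge0$ such that $|\xi|=M$ whenever $p\in Z$ and $\xi\in\partial g(p)\cup\partial(-g)(p)$. Then $g$ is linear.
\end{lemma}

\begin{proof}
The space $Z$ is reflexive, hence Asplund, so $g$ is $M$-Lipschitz by Proposition \ref{sub}(ii). The case $M=0$ is thus trivial, and we may assume that $M=1$.

Let $R>0$. Proposition \ref{sub}(i), applied to $-g$ and to $g$, gives points $a_j,b_j$ of norm at most $R$ with $g(a_j)\to R$ and $g(b_j)\to-R$. Then $|a_i-b_j|\to2R$ as $i,j\to\infty$, and so $|a_i+b_j|\to0$ by uniform convexity. Hence $a_j\to a$ and $b_j\to-a$ for some $a$ with $|a|=R$ and $g(\pm a)=\pm R$.

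Choose $\xi_R\in Z^*$ of norm one with $\xi_Ra=R$. Both $g$ and $\xi_R$ are $1$-Lipschitz and equal $\pm R$ at $\pm a$. So their values at any $z$ lie between $R-|a-z|$ and $|a+z|-R$. Therefore
$$|g(z)-\xi_Rz|\le|a+z|+|a-z|-2R\le2R\,\rho(|z|/R),$$
where $\rho$ is the modulus of smoothness of $Z$. The right-hand side tends to $0$ as $R\to\infty$. Thus $g$ is a pointwise limit of linear functionals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}(ii)]
After renorming, $X$ is uniformly convex and uniformly smooth (see \cite[Chapter IV]{DGZ}). Suppose that the assertion fails. Then for some $K$ the set of $x\in E^K$ such that $B(x,1/K)\subset G$ and
\begin{equation}\label{m5}
|f(y)-f(x)|\le K|y-x|\quad\text{for }y\in B(x,1/K)
\end{equation}
is not $\sigma$-porous. For each $j\in\N$, split this set into countably many pieces so that, on each piece, $|T_x|$ varies by at most $1/j$ and \eqref{m3} holds with $\ep=1/j$ and a common $\delta\le1/K$. One of the pieces, say $A_j$ with $\delta=\delta_j$, is not porous at some $x_j\in A_j$.

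By \eqref{m2} and \eqref{nonpor} there are $0<r_j<\delta_j/j$ and a unit vector $e_j$ such that, with
$$g_j(z):=\frac{f(x_j+r_jz)-f(x_j)}{r_j}\quad(|z|\le j),\qquad B_j:=\frac{A_j-x_j}{r_j},$$
we have
\begin{equation}\label{m6}
|g_j(e_j)-T_{x_j}e_j|>1/K,\qquad \dist(z,B_j)<1/j\ \text{ for }|z|\le j.
\end{equation}

Let $\mathcal U$ be a free ultrafilter on $\N$ and $Z$ the corresponding ultrapower of $X$. It is uniformly convex and uniformly smooth. Write $[z_j]\in Z$ for the class of a bounded sequence $(z_j)$. Given two bounded sequences, apply \eqref{m5} at a point of $A_j$ within $r_j/j$ of $x_j+r_jz_j$. This gives, for large $j$,
$$|g_j(z_j)-g_j(z_j')|\le K|z_j-z_j'|+2K/j.$$
Since $g_j(0)=0$, the formula $g([z_j]):=\lim_{\mathcal U}g_j(z_j)$ defines a Lipschitz function on $Z$ with $g(0)=0$.

Let $p\in Z$. By \eqref{m6} we can write $p=[p_j]$ with $p_j\in B_j$; for $p=0$ we take $p_j=0$. Put $y_j:=x_j+r_jp_j\in A_j$ and define $S_p\in Z^*$ by $S_p[z_j]:=\lim_{\mathcal U}T_{y_j}z_j$. Then
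$$|S_p|=\lim_{\mathcal U}|T_{y_j}|=\lim_{\mathcal U}|T_{x_j}|=:M,$$
which does not depend on $p$. If $v=[v_j]$ with $v_j\in C_{y_j}$, then \eqref{m3} gives
\begin{equation}\label{m7}
g(p+tv)=g(p)+tS_pv\quad\text{for all }t\in\R.
\end{equation}
By \eqref{m1}, every element of $Z$ is a sum of $K$ such vectors $v$. Hence $\partial g(p)\subset\{S_p\}$ and $\partial(-g)(p)\subset\{-S_p\}$.

By Lemma \ref{eik}, $g$ is linear. Then \eqref{m7} for $p=0$ shows that $g=S_0$. But $|g([e_j])-S_0[e_j]|\ge1/K$ by \eqref{m6}, a contradiction.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{pos} holds for infinite-dimensional $Y$, for instance for $X=Y=\ell_2$.
\end{remark}

\section{Counterexamples}\label{examples}

The remaining parts of Theorem B follow from the next result.

\begin{theorem}\label{neg}
\begin{enumerate}
\item[(i)] If $X$ has a complemented subspace isomorphic to $\ell_1$ or to $C[0,1]$, then there is a Lipschitz $f:X\to\R$ such that $E_f$ is residual.
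\item[(ii)] There are a separable reflexive space $X$ and a Lipschitz $f:X\to\R$ such that $E_f$ is not $\sigma$-porous.
\end{enumerate}
\end{theorem}

\subsection{Two constructions}

A \emph{cross with centre $b$} is a set $b+(\ran P\cup\ker P)$, where $P$ is a linear projection with $|P|=|I-P|=1$. We first build a nonconstant Lipschitz function which is constant on many crosses.

Let $\Omega:=\{-1,1\}^\N$ with the uniform product measure. Put $Z_\infty:=C(\Omega)$. For $1<p<\infty$ put $Z_p:=\ell_q(L_p(\Omega))$, where $1/p+1/q=1$. We set $1/\infty=0$.

\begin{lemma}\label{block}
Let $1<p\le\infty$. Let $J\subset(0,1]$ be a nonempty, at most countable set with $\inf J\ge6(1-8^{-1/p})$. Then there are a $1$-Lipschitz function $g:Z_p\to[0,1]$ and an open set $O\supset B(0,1/2)$ such that:
\begin{enumerate}
\item[(a)] $g$ is locally constant on $O$, and each point of $O$ is the centre of a cross on which $g$ is constant;
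\item[(b)] $g(0)=0$, and $g(b)=1$ for some $b$ with $|b|\le5$;
\item[(c)] for each $\eta\in J$ there is a set $N_\eta$ with $N_\eta+B(0,\eta/2)\subset O$ and $\dist(z,N_\eta)\le\eta$ for all $z\in Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p=\infty$, let $D$ be the set of functions depending on finitely many coordinates of $\omega\in\Omega$. If $p<\infty$, let $D$ be the set of finitely supported sequences of such functions. In both cases $D$ is dense in the separable space $Z_p$.

For $\gamma\in\N$, let $C(b,\gamma)$ be the set of $z\in Z_p$ which agree with $b$ on one of the two halves $\{\omega_\gamma=1\}$, $\{\omega_\gamma=-1\}$ of $\Omega$. This is a cross, the projection being multiplication by the characteristic function of a half.

Put $b_0:=0$, $\gamma_0:=1$, $C_0:=C(b_0,\gamma_0)$ and $\eta_0:=\eta_1:=1$. Let $a_1$ be the constant function $4$, placed in the first term of the sequence if $p<\infty$. Then $|a_1|=4$ and $\dist(a_1,C_0)\ge2$. Let $(a_n,\eta_n)_{n\ge2}$ run through $D_0\times J$, where $D_0\subset D$ is countable and dense.

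We construct crosses $C_n=C(b_n,\gamma_n)$, $n\ge1$, with $b_n\in D$, $|b_n-a_n|=\eta_n$ and
\begin{equation}\label{far}
\dist(C_n,C_i)\ge\min(\dist(a_n,C_i),2)+\eta_n/2\quad\text{for }i<n.
\end{equation}
Put $b_n:=a_n+\eta_ne$, where the unit vector $e$ is chosen as follows. If $p=\infty$, then $e(\omega):=\omega_\beta$, where $\beta\notin\{\gamma_0,\dots,\gamma_{n-1}\}$ is a coordinate on which none of $a_n,b_0,\dots,b_{n-1}$ depends. If $p<\infty$, then $e$ has a single nonzero term, the constant function $1$, at a position outside the supports of $a_n,b_0,\dots,b_{n-1}$. Next choose a coordinate $\gamma_n\notin\{\gamma_0,\dots,\gamma_{n-1}\}$ on which none of $b_0,\dots,b_n$ depends.

To check \eqref{far}, put $\theta:=2^{-1/p}$ and $d:=\min(\dist(a_n,C_i),2)$. Let $z\in C_n$ agree with $b_n$ on a half $H$ given by $\gamma_n$, and let $z'\in C_i$ agree with $b_i$ on a half $H'$ given by $\gamma_i$. By the choice of $\gamma_n$,
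$$|z-z'|\ge|1_{H\cap H'}(b_n-b_i)|=\theta\,|1_{H'}(b_n-b_i)|.$$
Put $s:=|1_{H'}(a_n-b_i)|$, and note that $s\ge\dist(a_n,C_i)\ge d$. By the choice of $e$, the norm $|1_{H'}(b_n-b_i)|$ equals $s+\eta_n$ if $p=\infty$. If $p<\infty$, it equals $(s^q+(\theta\eta_n)^q)^{1/q}\ge\theta(s+\theta\eta_n)$. In both cases
$$|z-z'|\ge\theta^3(d+\eta_n)\ge d+\eta_n-3(1-\theta^3)\ge d+\eta_n/2,$$
which proves \eqref{far}.

For the open sets $F_n:=C_n+B(0,\eta_n/2)$, inequality \eqref{far} yields
\begin{equation}\label{far2}
\dist(F_n,F_i)\ge\min(\dist(a_n,F_i),1)\quad\text{for }i<n.
\end{equation}
We now use McShane's extension formula. Put $c_0:=0$ and, inductively,
$$g_n:=\min\Big(1,\ \min_{i\le n}\big(c_i+\dist(\cdot,F_i)\big)\Big),\qquad c_{n+1}:=g_n(a_{n+1}).$$
Each $g_n$ is $1$-Lipschitz with values in $[0,1]$. We claim that $|c_i-c_j|\le\dist(F_i,F_j)$ for all $i,j$. If this holds for $i,j<n$, then $g_{n-1}=c_i$ on $F_i$ for $i<n$. Hence $|c_n-c_i|\le\min(\dist(a_n,F_i),1)$, and \eqref{far2} completes the induction.

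So $g:=\inf_ng_n$ is $1$-Lipschitz and equals $c_n$ on $F_n$. Put $O:=\bigcup_nB(b_n,\eta_n/2)$. For $z\in B(b_n,\eta_n/2)$ we have $C(z,\gamma_n)\subset F_n$, which gives (a). Since $c_1=1$, (b) holds with $b=b_1$. Finally, (c) holds with $N_\eta:=\{b_n:\eta_n=\eta\}$.
\end{proof}

Next we combine such functions on a sequence of scales.

\begin{lemma}\label{glue}
For $k\in\N$, let $g_k$ and $O_k$ be given by Lemma \ref{block} in a space $X_k=Z_{p_k}$. Let $0\in U_k\subset X_k$ and $\dist(U_k,X_k\setminus O_k)>0$. Let $X$ be the $c_0$-sum or the $\ell_2$-sum of the spaces $X_k$. Then there are numbers $r_k>0$ and a Lipschitz $f:X\to\R$ such that $E_f$ contains the set
\begin{equation}\label{setA}
A:=\{x\in X:\ x_k\in r_kU_k\text{ for all }k,\ \ |x_k|<r_k\text{ for infinitely many }k\}.
\end{equation}
If every $O_k$ is dense, then $E_f$ is moreover residual.
\end{lemma}

\begin{proof}
Take a Lipschitz function $\psi:\R\to[0,1]$ which is $0$ on $(-\infty,1]$, is $1$ on $[2,\infty)$, and is locally constant on a dense open set. (Integrate the characteristic function of a nowhere dense compact subset of $[1,2]$ of positive measure, and normalize.)

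Put $\chi_1:=1$ and $r_1:=1/2$. Given $r_1,\dots,r_{k-1}$, set
$$d_k(x):=\min_{j<k}\dist(x_j,X_j\setminus r_jO_j).$$
Choose $\lambda_k\ge k$ such that $\lambda_kd_k(x)>2$ whenever $x_j\in r_jU_j$ for all $j<k$. Put $\chi_k:=\psi(\lambda_kd_k)$, and choose $0<r_k\le2^{-k}$ such that $r_k\chi_k$ is $2^{-k}$-Lipschitz. Define
$$f(x):=\sum_{k=1}^\infty r_k\,\chi_k(x)\,g_k(x_k/r_k).$$

The $k$th term is $(1+2^{-k})$-Lipschitz. It is $2^{-k}$-Lipschitz near $x$ if $x_k\in r_kO_k$, and it vanishes near $x$ if $x_j\notin r_jO_j$ for some $j<k$. For a given $x$, at most one $k$ falls under neither case. So all partial sums are locally $2$-Lipschitz, and hence $f$ is $2$-Lipschitz.

Let $R$ be the set of $x\in X$ such that
\begin{enumerate}
\item[(1)] $x_k\in r_kO_k$ for all $k$;
\item[(2)] each $\chi_k$ is constant on some neighbourhood of $x$;
\item[(3)] for infinitely many $k$, both $\chi_k(x)=1$ and $|x_k|<r_k$.
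\end{enumerate}
By the choice of $\lambda_k$ we have $A\subset R$. We show that $R\subset E_f$.

Let $x\in R$. By (1), $g_k$ is constant on a cross with centre $x_k/r_k$. Let $P_k$ be the projection of this cross, and define a bounded projection on $X$ by $Pv:=(P_kv_k)_k$. An increment $v\in\ran P\cup\ker P$ changes none of the factors $g_k(x_k/r_k)$. So, by (2), for each $N$ and all sufficiently small such $v$,
$$|f(x+v)-f(x)|\le\sum_{k>N}2^{-k}|v|.$$
Thus $f$ has derivative $0$ at $x$ along $\ran P$ and along $\ker P$. If $f'(x)$ existed, it would be $0$.

Now take $k$ as in (3). By Lemma \ref{block}(b) there is $b\in X_k$ with $|b|\le5$ and $|g_k(b)-g_k(x_k/r_k)|\ge1/2$. Let $h$ be the increment which replaces $x_k$ by $r_kb$. Then $0<|h|\le6r_k$. This increment leaves the terms of index less than $k$ unchanged, changes the $k$th term by at least $r_k/2$, and changes the $j$th term, $j>k$, by at most $2^{-j}|h|$. Hence
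$$|f(x+h)-f(x)|\ge(1/12-2^{-k})|h|.$$
Since $k$ can be arbitrarily large, $f'(x)$ does not exist. So $x\in E_f$.

Finally, let all $O_k$ be dense. Then (1) holds on a residual set. So does (2): on any ball, $\lambda_kd_k$ either is constant or takes a value near which $\psi$ is constant. As for (3), fix $N\ge2$ and consider the open set
$$\bigcup_{k\ge N}\{x:\ \lambda_kd_k(x)>2,\ |x_k|<r_k\}.$$
Since $\lambda_k\to\infty$ and $\lambda_kd_k(0)>2$, it contains every finitely supported $x$ satisfying (1). It is therefore dense. Hence $R$ is residual.
\end{proof}

\subsection{The spaces $C[0,1]$ and $\ell_1$}

\begin{proof}[Proof of Theorem \ref{neg}(i)]
Lemma \ref{block} with $p=\infty$ and $J=\{1/n:n\in\N\}$ gives a dense set $O$. So Lemma \ref{glue} with $U_k=\{0\}$ gives a Lipschitz function $f$ on $X_0:=c_0(C(\Omega))$ for which $E_f$ is residual.

We transfer this example to other spaces. Let $\pi:X'\to X''$ be a bounded linear surjection of Banach spaces. Assume that for each bounded projection $P$ on $X''$ there is a bounded projection $\tilde P$ on $X'$ with $\pi\tilde P=P\pi$. Then, for every $\vf:X''\to\R$,
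$$\pi^{-1}(E_\vf)\subset E_{\vf\circ\pi}.$$
Indeed, $\pi$ maps $\ran\tilde P$ into $\ran P$ and $\ker\tilde P$ into $\ker P$, so differentiability along these subspaces passes from $\vf$ to $\vf\circ\pi$. Also, a Fr\'echet derivative of $\vf\circ\pi$ at $x$ vanishes on $\ker\pi$, and by the open mapping theorem it induces a Fr\'echet derivative of $\vf$ at $\pi x$. Since $\pi$ is continuous and open, $E_{\vf\circ\pi}$ is residual whenever $E_\vf$ is.

The assumption holds, with $\tilde P=P\pi$, when $\pi$ is a projection onto a complemented subspace. So it suffices to treat $C[0,1]$ and $\ell_1$ themselves. The space $X_0$ is a hyperplane in $C(L)$, where $L$ is the one-point compactification of $\N\times\Omega$. By Milutin's theorem (see \cite[Section 4.4]{AK}), $C(L)$ is isomorphic to $C[0,1]$ for every uncountable compact metric space $L$. This settles $C[0,1]$.

As $X_0$ is separable, there is a bounded linear surjection $Q:\ell_1\to X_0$. Define $\pi(a,b):=Qa$ on $\ell_1\times\ell_1\cong\ell_1$. Given a projection $P$ on $X_0$, the lifting property of $\ell_1$ provides a bounded operator $S$ on $\ell_1$ with $QS=PQ$. The usual idempotent matrix
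$$\tilde P:=\begin{pmatrix}S&S(I-S)\\ I&I-S\end{pmatrix}$$
satisfies $\pi\tilde P=P\pi$, because $QS(I-S)=P(I-P)Q=0$. This settles $\ell_1$.
\end{proof}

\begin{corollary}\label{char}
Let $X$ have an unconditional basis, or let $X=C(K)$ with $K$ compact metric. Then $(S_C)$ holds for real functions on $X$ if and only if $X$ is an Asplund space.
\end{corollary}

\begin{proof}
One implication is Theorem \ref{pos}(i). If $X$ is not Asplund, then $X^*$ is not separable. In the first case the basis is not shrinking, so $X$ contains a complemented copy of $\ell_1$ by James's theorem (see \cite[Section 3.3]{AK}). In the second case $K$ is uncountable, so $X$ is isomorphic to $C[0,1]$. Now apply Theorem \ref{neg}(i).
\end{proof}

\subsection{A reflexive space}

The nested-set argument below follows the proof of Foran's lemma, the standard tool for showing that a set is not $\sigma$-porous (see \cite{Za05}).

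\begin{proof}[Proof of Theorem \ref{neg}(ii)]
Fix $k\in\N$ and put $\tau_m:=(16k)^{-m}$. Choose $1<p_k<\infty$ so large that Lemma \ref{block} applies in $X_k:=Z_{p_k}$ with $J=\{\tau_1,\dots,\tau_k\}$. It gives $g_k$, $O_k$ and sets $N_{\tau_m}$. Put also $N_{\tau_0}:=\{0\}$. Define open sets $U_k^0:=B(0,1/8)$ and
$$U_k^m:=\big(U_k^{m-1}+B(0,k\tau_m)\big)\cup\big(N_{\tau_m}+B(0,\tau_m/8)\big),\qquad1\le m\le k.$$
Since $\sum_{m>l}k\tau_m<\tau_l/8$, the set $U_k:=U_k^k$ is contained in $\bigcup_{l=0}^k(N_{\tau_l}+B(0,\tau_l/4))$. Hence $\dist(U_k,X_k\setminus O_k)\ge\tau_k/4$.

Let $X$ be the $\ell_2$-sum of the spaces $X_k$. It is separable and reflexive. Take $r_k$ and $f$ from Lemma \ref{glue}. It remains to show that the set $A$ in \eqref{setA} is not $\sigma$-porous.

The sets $W_k^m:=r_kU_k^m$ are open and contain $0$. For $1\le m\le k$ we have $\overline{W_k^{m-1}}\subset W_k^m$ and
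\begin{equation}\label{thick}
\dist(z,W_k^m)\le|z-x|/k\quad\text{for }x\in W_k^{m-1},\ z\in X_k.
\end{equation}
Indeed, $z\in W_k^m$ if $|z-x|<kr_k\tau_m$, and $\dist(z,W_k^m)\le r_k\tau_m$ for every $z$.

By a \emph{box} we mean a nonempty set of the form
$$S(H,N,i):=\{x\in H:\ x_k\in W_k^{k-i}\text{ for all }k>N\},$$
where $H\subset X$ is open and $0\le i\le N$ are integers. Every box contains a finitely supported point, namely a sufficiently long truncation of any of its points.
\smallskip

\emph{Claim.} Let $S$ be a box, $M$ a porous set and $j\in\N$. Then there are a box $S'$ and an index $N'\ge j$ such that $\overline{S'}\subset S$, $S'\cap M=\emptyset$, $\diam S'\le1/j$, and $|x_{N'}|<r_{N'}$ for all $x\in S'$.
\smallskip

Let $S=S(H,N,i)$. Shrinking $H$ if necessary, we may assume that $M\cap S$ is either empty or dense in $S$. Take a finitely supported $a\in S$ and $N'>\max(N,j)$ with $a_k=0$ for $k\ge N'$. Choose an open ball $B$ about $a$, of diameter at most $1/j$, such that every $x\in\overline B$ satisfies
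$$x\in H,\qquad |x_{N'}|<r_{N'},\qquad x_k\in W_k^{k-i}\ \text{ for }N<k\le N'.$$
Then $S':=S(B,N',i+1)$ contains $a$, and $\overline{S'}\subset S$. It remains to show that $S'\cap M=\emptyset$ when $M\cap S$ is dense in $S$.

Let $x\in S'$ and $z\in B$. Define $y\in X$ as follows. Put $y_k:=z_k$ if $k\le N'$ or $z_k\in W_k^{k-i}$. For the other $k$, use \eqref{thick} to choose $y_k\in W_k^{k-i}$ with $|y_k-z_k|\le2|z_k-x_k|/k$. For each fixed $k$ we have $y_k=z_k$ once $z$ is close to $x$, because for $k>N'$ the set $W_k^{k-i}$ is a neighbourhood of $x_k$. Hence $|y-z|=o(|z-x|)$ as $z\to x$. In particular $y\in H$, and so $y\in S$, for $z$ close to $x$. Therefore
$$\dist(z,M)\le\dist(z,S)=o(|z-x|).$$
So $M$ is not porous at $x$, and $x\notin M$. The Claim is proved.
\smallskip

Let $M_1,M_2,\dots$ be porous sets. Start with $S_0:=S(X,0,0)$, and obtain $S_j$ by applying the Claim to $S_{j-1}$, $M_j$ and $j$. By completeness the boxes $S_j$ have a common point. It belongs to $A$ and to no $M_j$. Thus $A$ is not $\sigma$-porous, and neither is $E_f\supset A$.
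\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} F. Albiac, N. J. Kalton, \emph{Topics in Banach Space Theory}, Graduate Texts in Mathematics 233, Springer, New York, 2006.

\bibitem{BC} D. N. Bessis, F. H. Clarke, \emph{Partial subdifferentials, derivates and Rademacher's theorem}, Trans. Amer. Math. Soc. 351 (1999), 2899--2926.

\bibitem{DGZ} R. Deville, G. Godefroy, V. Zizler, \emph{Smoothness and Renormings in Banach Spaces}, Longman, Harlow, 1993.

\bibitem{G} S. V. Gorlenko, \emph{Certain differential properties of real functions}, Ukrain. Mat. Zh. 29 (1977), 246--249.

\bibitem{KZ} E. Kopeck\'a, L. Zaj\'\i\v{c}ek, \emph{The Fr\'echet derivative is in the first Baire class}, arXiv:2608.02233.

\bibitem{LW} K.-S. Lau, C. E. Weil, \emph{Differentiability via directional derivatives}, Proc. Amer. Math. Soc. 70 (1978), 11--17.

\bibitem{LT} T. M. L\^e, S. Tapia-Garc\'\i a, \emph{Sharp regularity results for eikonal equations in Banach spaces}, arXiv:2609.20145.

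\bibitem{LP} J. Lindenstrauss, D. Preiss, \emph{On Fr\'echet differentiability of Lipschitz maps between Banach spaces}, Ann. of Math. 157 (2003), 257--288.

\bibitem{Mo} B. S. Mordukhovich, \emph{Variational Analysis and Generalized Differentiation I}, Springer, Berlin, 2006.

\bibitem{Sa} J. Saint-Raymond, \emph{Sur les fonctions munies de d\'eriv\'ees partielles}, Bull. Sci. Math. (2) 103 (1979), 375--378.

\bibitem{Za05} L. Zaj\'\i\v{c}ek, \emph{On $\sigma$-porous sets in abstract spaces}, Abstr. Appl. Anal. 2005, 509--534.

\bibitem{Za} L. Zaj\'\i\v{c}ek, \emph{Fr\'echet differentiability via partial Fr\'echet differentiability}, Comment. Math. Univ. Carolin. 64 (2023), 185--207. Statements are cited as numbered in arXiv:2209.12679.

\end{thebibliography}

\end{document}
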